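\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{{\alpha}}
\numberwithin{equation}{section}

\begin{document}
\title{The network solution of the $A_r$ T-system without mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Di Francesco's expression for the solution of the $A_r$
$T$-system with arbitrary boundary in terms of non-intersecting paths on a network.
To each vertex of the network we attach a minor, whose rows are read on the face above
the vertex and whose columns are read on the face below. These minors obey the same
linear recursion as sums over paths, and the theorem follows. The boundary stays fixed
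throughout, and no special boundary has to be solved first.
The same recursion gives the positive Laurent property at every point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the $A_r$ $T$-system
\begin{equation}\label{Tsys}
T_{\al,j,k+1}T_{\al,j,k-1}=T_{\al,j+1,k}T_{\al,j-1,k}+T_{\al+1,j,k}T_{\al-1,j,k},
\end{equation}
where $1\le\al\le r$ and $j,k\in\Z$, and where
\begin{equation}\label{walls}
T_{0,j,k}=T_{r+1,j,k}=1 .
\end{equation}
It is known as a set of fusion relations for transfer matrices \cite{KNS}, as a form of
Hirota's equation \cite{KLWZ}, and, without \eqref{walls}, as the octahedron recurrence,
which Speyer solved by perfect matchings \cite{Sp}.

Initial data for the system are prescribed along a stepped surface, called the boundary.
The case $r=1$ was solved in \cite{ARS}, and the case of boundaries of period two in $j$
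in \cite{DFK09}. For an arbitrary boundary, Di Francesco constructed a planar network
weighted by Laurent monomials of the data, and proved that $T_{\al,j,k}$ is a monomial
times the partition function of $\al$ non-intersecting paths on it
\cite[Theorem 4.12]{DF}.

The proof in \cite{DF} takes the solution of \cite{DFK09}, factors its transfer matrices
after a change of gauge, and carries the result to other boundaries by induction under
mutation. Later work views the elementary matrices as a flat connection
\cite{DFK13,DF14}. This leads to the shortest earlier argument that we know, in which the
induction starts from a boundary through the point to be computed (see
\cite[Sections 2.2 and 3.2]{DF14}). One still needs a sequence of mutations joining the
two boundaries, an exchange relation between matrices, and two commutation relations to
adjust the triangulation before each mutation. In both versions, the theorem of \cite{DF}
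is then deduced from the case $\al=1$ by the classical determinant formula for
$T_{\al,j,k}$ and the Lindstr\"om--Gessel--Viennot lemma.

In this paper we keep only that last step. The determinant formula identifies each face
label of the network with a minor of one fixed matrix. Combining the rows of a face with
the columns of the face below it, and with one extra column, we obtain a closed formula
for the partition function of paths leaving a vertex between the two faces. It is
verified on a single rhombus (Lemma \ref{key}), and this verification replaces the whole
induction. We quote nothing but the Desnanot--Jacobi identity and the
Lindstr\"om--Gessel--Viennot lemma.

The network and the theorem are due to Di Francesco, and our tools have precedents as
well. The determinant formula goes back to \cite{BR}, and the rank property that
accompanies it is found in \cite{BeR,DFK09}. The relations of Lemma \ref{key} are a form
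of the auxiliary linear problem for Hirota's equation, see \cite[Section 3.1]{KLWZ}.
Labeling the faces of a network by minors is the idea of the Chamber Ansatz \cite{BFZ},
and reading edge weights as linear relations between vectors placed at the vertices is the
point of view of \cite{AGPR}. Our contribution is to solve the linear problem explicitly
on the network of \cite{DF}, and to observe that this proves the theorem.

The plan is the following.

Section 2 shows the idea in the case of $A_1$. It is not used afterwards.

Section 3 contains the complete proof for $A_r$, ending with Theorem \ref{main}.

In Section 4 we apply the same lemma to Laurent positivity. This requires a second
formula, because the projections used in Theorem \ref{main} do not exist for some points
close to the boundary.

Section 5 concludes.

\section{The $A_1$ case}

For $r=1$, write $X_{k-j,k+j}=T_{1,j,k}$ with $j+k$ odd. The system says that all
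adjacent $2\times2$ minors of the matrix $X$ equal $1$. For a positive solution, $X$ then
has rank $2$, and the minor $\delta(c,q)$ on the columns $c,q$ and on two adjacent rows
does not depend on these rows (see Lemma \ref{solid}).

A boundary is a staircase of entries of $X$. It steps from $a=X_{p,c}$ either to
$b=X_{p-2,c}$ or to $b=X_{p,c+2}$. Fix a column $q$. In the two cases we have respectively
\[
b\,X_{p,q}=a\,X_{p-2,q}+\delta(c,q),\qquad
b\,\delta(c,q)=X_{p,q}+a\,\delta(c+2,q).
\]
The first is the definition of a $2\times2$ determinant, and the second is the linear
relation between the columns $c,c+2,q$. So the vector $(X_{p,q},\delta(c,q))^T$ attached
to the position $(p,c)$ is obtained from the vector at the next position by applying
\[
\frac1b\begin{pmatrix}a&1\\0&b\end{pmatrix}\qquad\text{or}\qquad
\frac1b\begin{pmatrix}b&0\\1&a\end{pmatrix}.
\]
When the staircase reaches the column $q$, at an entry $t$, the vector is $(t,0)^T$.
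Therefore $X_{p,q}$ is $t$ times the $(1,1)$ entry of the product of these matrices from
row $p$ to column $q$. This is the formula of \cite{ARS}, as written in \cite{DF}.

\section{The $A_r$ case}

\subsection{Boundaries}\label{bdry}

The two parities of $\al+j+k$ are independent and are exchanged by a shift of $k$, so we
only consider points $P=(\al,j,k)$ with $\al+j+k$ even. We call $\al$ the layer and $k$
the height of $P$. A \emph{boundary} is a family of such points
\[
P_{\al,j}=(\al,j,k_{\al,j})\quad(1\le\al\le r,\ j\in\Z),\qquad
|k_{\al,j+1}-k_{\al,j}|=|k_{\al+1,j}-k_{\al,j}|=1 .
\]
We fix a boundary and a positive solution $T$ of (\ref{Tsys}--\ref{walls}). The initial
data are the values $t_{\al,j}=T_{P_{\al,j}}$.

This setting covers all positive initial data, and hence also indeterminate ones. Indeed,
if the heights are bounded, any positive $t_{\al,j}$ extend to a unique positive
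solution, by running \eqref{Tsys} upward above the boundary and downward below it. If the
heights are unbounded, any value reached by the recursion, and any formula below, involves
finitely many $j$, and we may change the boundary elsewhere into a bounded one.

\subsection{From boundaries to networks}

We recall the network of \cite[Section 4.8]{DF}. Draw $P_{\al,j}$ at the point $(j,\al)$
of a square grid. Each unit square has a diagonal whose ends have equal heights: if two
opposite corners have different heights, the other two both have the intermediate height.
Draw one such diagonal in each square. When there are two, \cite{DF} takes the NW--SE one,
but any choice will do. Finally add two vertices $O$ and $\Omega$, with $T_O=T_\Omega=1$,
and join $O$ to all the $P_{1,j}$ and $\Omega$ to all the $P_{r,j}$. We put $P_{0,j}=O$
and $P_{r+1,j}=\Omega$.

In this triangulation, each horizontal edge from $L=P_{\al,j}$ to $R=P_{\al,j+1}$ borders
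two triangles, with third vertices $D$ below and $U$ above. They form a \emph{rhombus},
and we name the values of $T$ at its corners as follows:
\[
\begin{matrix}&U&\\ L&&R\\ &D&\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}&u&\\ a&&b\\ &x&\end{matrix}
\]
The matrix of the rhombus is
\begin{equation}\label{HV}
H(a,b,u)=\begin{pmatrix}1&0\\ u/b&a/b\end{pmatrix}
\qquad\text{or}\qquad
V(x,a,b)=\begin{pmatrix}a/b&x/b\\0&1\end{pmatrix},
\end{equation}
according as the height increases or decreases from $L$ to $R$.

\begin{defn}
The vertices of the network $N$ are the non-horizontal edges of the triangulation. In each
rhombus, the nonzero entries of \eqref{HV} give weighted edges of $N$, directed from the
left sides $DL,LU$ (rows) to the right sides $DR,RU$ (columns).
\end{defn}

The vertices between the layers $i-1$ and $i$ form the $i$-th wire of $N$, for
$1\le i\le r+1$. We write $(j,i)$ for the vertex $P_{i-1,j}P_{i,j}$ of this wire. In the
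slice between $j$ and $j+1$, each diagonal tells which of two consecutive rhombi comes
first. Listing the $r$ rhombi in any order compatible with these conditions displays the
slice as a concatenation of elementary networks \eqref{HV}, each acting on two adjacent
wires. Thus $N$ is planar and acyclic.

The weight of a path is the product of its edge weights, and a partition function is a sum
of weights. For $j_0\le j_1$, let $M(j_0,j_1)_{i,i'}$ be the partition function of paths
from $(j_0,i)$ to $(j_1,i')$.

\subsection{The solution as a family of minors}

Let $A$ be an $n\times n$ matrix. Indicating erased rows by subscripts and erased columns
by superscripts, the Desnanot--Jacobi identity reads
\begin{equation}\label{DJ}
|A|\,|A_{1,n}^{m,n}|=|A_1^m|\,|A_n^n|-|A_1^n|\,|A_n^m|\qquad(1\le m<n).
\end{equation}
It is usually stated for $m=1$. Moving column $m$ to the first place multiplies all three
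terms by the same sign, which gives the general case.

Define a matrix $X$, with rows and columns indexed by the odd integers, by
\[
X_{k-j,\,k+j}=T_{1,j,k}.
\]
Let $\Delta(I;J)$ be its minor on the lists of rows $I$ and of columns $J$, the empty
minor being $1$. An \emph{interval} is an increasing list of consecutive odd integers. To
a point $P=(\al,j,k)$ we attach the two intervals of $\al$ elements centered at $k-j$ and
at $k+j$:
\[
I_P=(k-j-\al-1+2\mu)_{\mu=1}^{\al},\qquad J_P=(k+j-\al-1+2\nu)_{\nu=1}^{\al}.
\]
We also set $I_O=J_O=\emptyset$. If we pass to the next layer while changing exactly one
of $j,k$ by $\pm1$, each center moves by $1$ and each interval gains one element. Hence
\begin{equation}\label{nest}
I_P\subset I_Q\ \text{ and }\ J_P\subset J_Q
\qquad\text{if } Q-P=(1,\pm1,0)\text{ or }(1,0,\pm1).
\end{equation}
This applies to all the vertical edges and drawn diagonals of the grid.

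\begin{lemma}\label{solid}
{\rm(i)} $T_P=\Delta(I_P;J_P)$ for all points $P$ in the layers $0,\dots,r+1$.

{\rm(ii)} For any list $J$ of $r+1$ columns, $\Delta(I;J)$ has the same value for all
intervals $I$ of $r+1$ rows.
\end{lemma}

\begin{proof}
By \eqref{DJ} with $m=1$, the minors $\Delta_P=\Delta(I_P;J_P)$ satisfy \eqref{Tsys} for
all $\al\ge1$. They agree with $T$ in the layers $0$ and $1$. As $T$ does not vanish, (i)
follows layer by layer.

The equation for $\al=r+1$ now gives $\Delta_P=0$ in the layer $r+2$. Restrict $X$ to
$r+2$ consecutive rows. Any $r+1$ consecutive columns are independent and any $r+2$
consecutive columns are dependent, so all columns lie in one hyperplane of $\R^{r+2}$. The
determinants on the first $r+1$ and on the last $r+1$ coordinates are volume forms on this
hyperplane. Both equal $1$ on a basis of consecutive columns, so they coincide. This
proves (ii).
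\end{proof}

\subsection{Minors at the vertices of the network}

\begin{defn}
Let $PQ$ be a vertex of $N$, with $Q$ in the layer above that of $P$. For any column $q$
of $X$, we set
\[
\psi_{PQ}(q)=\Delta(I_Q\,;\,J_P,q),
\]
where $q$ is appended at the end of the list $J_P$. For $Q=\Omega$ we take for $I_Q$ any
interval of $r+1$ rows, as Lemma \ref{solid}{\rm(ii)} allows.
\end{defn}

\begin{lemma}\label{key}
For every rhombus, with matrix $W$ given by \eqref{HV}, and for every $q$,
\[
\begin{pmatrix}\psi_{DL}\\ \psi_{LU}\end{pmatrix}
=W\begin{pmatrix}\psi_{DR}\\ \psi_{RU}\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Let $L=P_{\al,j}$ and $R=P_{\al,j+1}$. If $U=\Omega$, replace it with the point
$(r+1,j,k_{r,j+1})$, which changes neither $u$ nor the $\psi$'s. By \eqref{nest}, the
intervals of $L$ and of $R$ contain those of $D$ and are contained in those of $U$. By
Lemma \ref{solid}(i), the values $x,a,b,u$ are the corresponding minors.

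Suppose that the height decreases. Then $J_R=J_L$, so $\psi_{LU}=\psi_{RU}$, which is the
second row of $V$. Moreover $I_R=I_L-2$, so $I_L$, $I_R$, $I_D$ are obtained from $I_U$ by
erasing its first element, its last element, and both. Apply \eqref{DJ} to the submatrix
with rows $I_U$ and columns $(J_L,q)$, taking for $m$ the position of the element of $J_L$
missing from $J_D$. We get the first row of $V$:
\[
x\,\psi_{RU}=b\,\psi_{DL}-a\,\psi_{DR}.
\]

Suppose that the height increases. Then $I_R=I_L$, so $\psi_{DL}=\psi_{DR}$, which is the
first row of $H$. The second row reads
\begin{equation}\label{up}
b\,\psi_{LU}=u\,\psi_{DR}+a\,\psi_{RU}.
\end{equation}
Both sides are linear forms in the vector $(X_{p,q})_{p\in I_U}$. Since $u\ne0$, the
vectors with $q\in J_U$ form a basis, and it suffices to check \eqref{up} on them. As
$J_R=J_L+2$, we may write $J_L=(c,J_D)$, $J_R=(J_D,c')$ and $J_U=(c,J_D,c')$. Each minor
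then either has a repeated column or is one of $a,b,u$ with its columns reordered:
\[
\begin{array}{c|ccc}
&\psi_{LU}&\psi_{DR}&\psi_{RU}\\ \hline
q\in J_D&0&0&0\\
q=c&0&(-1)^{\al-1}a&(-1)^{\al}u\\
q=c'&u&b&0
\end{array}
\]
All three lines satisfy \eqref{up}.
\end{proof}

Applying the lemma to all the rhombi between $j_0$ and $j_1\ge j_0$, from left to right,
we obtain
\begin{equation}\label{transport}
\psi_{(j_0,i)}(q)=\sum_{i'=1}^{r+1}M(j_0,j_1)_{i,i'}\,\psi_{(j_1,i')}(q).
\end{equation}

\subsection{The solution as paths on the network}

\subsubsection{One path}

\begin{thm}\label{one}
Let $j_0\le j_1$, $p=k_{1,j_0}-j_0$ and $q=k_{1,j_1}+j_1$. Then
\[
X_{p,q}=t_{1,j_1}\,M(j_0,j_1)_{1,1}.
\]
\end{thm}

\begin{proof}
Take $i=1$ in \eqref{transport}. By definition, $\psi_{(j_0,1)}(q)=X_{p,q}$ and
$\psi_{(j_1,1)}(q)=t_{1,j_1}$. For $i'\ge2$ we have
$q\in J_{P_{1,j_1}}\subset J_{P_{i'-1,j_1}}$, so $\psi_{(j_1,i')}(q)$ has a repeated
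column and vanishes.
\end{proof}

\subsubsection{Non-intersecting paths}

We use the Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV} in the following form. Take
sources $v_1,\dots,v_\al$ and sinks $w_1,\dots,w_\al$ in a finite acyclic weighted graph,
and let $Z_{\mu,\nu}$ be the partition function of paths from $v_\mu$ to $w_\nu$. Suppose
that every family of $\al$ non-intersecting (that is, vertex-disjoint) paths from the
sources to the sinks joins $v_\mu$ to $w_\mu$ for all $\mu$. Then the partition function
of these families is $\det(Z_{\mu,\nu})$.

\begin{defn}\label{proj}
Projections of the point $(\al,j,k)$ are integers $j_0(\mu)\le j\le j_1(\nu)$, for
$1\le\mu,\nu\le\al$, such that
\begin{equation}\label{rays}
\begin{aligned}
k_{1,j_0(\mu)}-j_0(\mu)&=k-j-\al-1+2\mu,\\
k_{1,j_1(\nu)}+j_1(\nu)&=k+j-\al-1+2\nu.
\end{aligned}
\end{equation}
\end{defn}

With $j_0(\mu)$ maximal and $j_1(\nu)$ minimal, these are the ends of the projection of
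the point $(1,j-\mu+\nu,k+\mu+\nu-\al-1)$ onto the boundary, as in \cite{DF}. We allow any
choice. For a bounded boundary, projections exist exactly when these $\al^2$ points lie on
or above it, that is, when $k-\al+1\ge k_{1,j}$. This condition is implicit in
\cite[Theorem 4.12]{DF}, and Section \ref{ex} shows that it cannot be dropped. We can now
prove that theorem.

\begin{thm}[Di Francesco]\label{main}
Let $1\le\al\le r$, and let $j_0(\mu),j_1(\nu)$ be projections of $(\al,j,k)$. Let $Z$ be
the partition function of families of $\al$ non-intersecting paths on $N$ with sources
$(j_0(\mu),1)$ and sinks $(j_1(\nu),1)$. Then
\[
T_{\al,j,k}=Z\,\prod_{\nu=1}^{\al}t_{1,j_1(\nu)} .
\]
\end{thm}

\begin{proof}
The right-hand sides of \eqref{rays} are the elements of $I_P$ and $J_P$, for
$P=(\al,j,k)$. By Lemma \ref{solid}(i) and Theorem \ref{one},
\[
T_{\al,j,k}=\det_{1\le\mu,\nu\le\al}\Big(M\big(j_0(\mu),j_1(\nu)\big)_{1,1}\Big)\,
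\prod_{\nu=1}^{\al}t_{1,j_1(\nu)} .
\]
Since $k_{1,s}-s$ is non-increasing and $k_{1,s}+s$ is non-decreasing in $s$, we have
\[
j_0(\al)<\dots<j_0(1)\le j_1(1)<\dots<j_1(\al).
\]
All sources and sinks are on the lowest wire of a planar network, so two paths with
interlaced endpoints must meet. Non-intersecting paths therefore join $(j_0(\mu),1)$ to
$(j_1(\mu),1)$ for each $\mu$, and the determinant equals $Z$.
\end{proof}

\section{Application: Laurent positivity at every point}

\subsection{Projecting within a layer}

Theorem \ref{main} gives Laurent positivity when $k-\al+1\ge k_{1,j}$. To reach all points
with $k\ge k_{\al,j}$, we project within the layer $\al$ and use $\al$ rows of
\eqref{transport} instead of one. The result is the $A_r$ form of the principal minor
formula that Di Francesco and Kedem obtained for the octahedron recurrence
\cite[Theorem 3.12]{DFK13}.

\begin{thm}\label{layer}
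Let $1\le\al\le r$, and let $j_0\le j_1$ satisfy $k_{\al,j_0}-j_0=k-j$ and
$k_{\al,j_1}+j_1=k+j$. Let $Z'$ be the partition function of families of non-intersecting
paths on $N$ from $(j_0,1),\dots,(j_0,\al)$ to $(j_1,1),\dots,(j_1,\al)$. Then
\[
T_{\al,j,k}=\frac{t_{1,j_1}\cdots t_{\al,j_1}}{t_{1,j_0}\cdots t_{\al-1,j_0}}\;Z' .
\]
\end{thm}

\begin{proof}
Put $P=(\al,j,k)$, so that $I_P=I_{P_{\al,j_0}}$ and $J_P=J_{P_{\al,j_1}}$. Let $\Psi_s$
be the square matrix with entries $\psi_{(s,i)}(q)$, for $1\le i\le\al$ and $q\in J_P$.
For $i'>\al$ and $q\in J_P$, the minor $\psi_{(j_1,i')}(q)$ has a repeated column. So
\eqref{transport} gives $\Psi_{j_0}=M'\Psi_{j_1}$, where $M'$ is the upper left
$\al\times\al$ block of $M(j_0,j_1)$. By planarity and the
Lindstr\"om--Gessel--Viennot lemma, $\det M'=Z'$.

Expand $\psi_{(s,i)}(q)$ along its last column. As a function of $q$, it is a linear
combination of the rows $I_{P_{i,s}}$ of $X$, in which the one row outside
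$I_{P_{i-1,s}}$ has the coefficient $\pm T_{P_{i-1,s}}$. These combinations are
triangular, whence
\[
\det\Psi_s=\pm\,t_{1,s}\cdots t_{\al-1,s}\;\Delta(I_{P_{\al,s}};J_P).
\]
The last factor is $T_{\al,j,k}$ for $s=j_0$ and $t_{\al,j_1}$ for $s=j_1$. This proves
the formula up to a sign, and the sign is $+$ because $T_{\al,j,k}>0$ and $Z'\ge0$.
\end{proof}

\begin{cor}
For any boundary, every value $T_{\al,j,k}$ produced by the recursion is a Laurent
polynomial in the initial data with non-negative integer coefficients.
\end{cor}

\begin{proof}
By Section \ref{bdry} we may assume that the heights are bounded, and by the symmetry
$k\to-k$ that $k\ge k_{\al,j}$. As $s$ decreases from $j$, the quantity $k_{\al,s}-s$
increases to infinity by steps of $0$ or $2$, so it takes the value $k-j$ at some
$j_0\le j$. Likewise $k_{\al,s}+s$ takes the value $k+j$ at some $j_1\ge j$.
Theorem \ref{layer} applies, and all edge weights are Laurent monomials with
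coefficient~$1$.
\end{proof}

\subsection{An example}\label{ex}

We take the $A_3$ boundary of \cite[Section 4.10]{DF}, whose heights are
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\ \hline
k_{3,j}&1&0&1&0&1&0&1\\
k_{2,j}&0&1&2&1&0&1&2\\
k_{1,j}&1&0&1&2&1&0&1
\end{array}
\]
and we write $c_\al,d_\al,e_\al$ for $t_{\al,2},t_{\al,3},t_{\al,4}$. For the point
$(3,3,2)$, Theorem \ref{layer} applies with $j_0=2$ and $j_1=4$. With a subscript $\al$
for a matrix acting on the wires $\al,\al+1$, we have
\begin{align*}
M(2,4)={}&H_1(c_1,d_1,c_2)\,V_2(d_1,c_2,d_2)\,V_3(d_2,c_3,d_3)\\
&\times V_1(1,d_1,e_1)\,V_2(e_1,d_2,e_2)\,H_3(d_3,e_3,1).
\end{align*}
The two lower paths must stay on their wires. The third either does the same or visits the
fourth wire. Thus
\[
T_{3,3,2}=\frac{e_1e_2e_3}{c_1c_2}\cdot\frac{d_1}{e_1}\cdot\frac{c_1c_2}{d_1e_2}
\cdot\Big(\frac{c_3}{d_3}+\frac{d_2}{d_3e_3}\Big)=\frac{c_3e_3+d_2}{d_3},
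\]
in agreement with \eqref{Tsys}.

This point lies above the boundary, but it has no projections in the sense of
Definition \ref{proj}, since $k-\al+1=0<k_{1,3}$. If we ignored the requirement
$j_0(\mu)\le j\le j_1(\nu)$, the extremal solutions of \eqref{rays} would put the sources
at $4,3,0$ and the sinks at $2,3,6$. The paths would have to run $0\to2$, $3\to3$ and
$4\to6$, and the formula of Theorem \ref{main} would return
$T_{1,1,2}T_{1,3,2}T_{1,5,2}$. When all the data equal $1$ this is $4$, whereas
$T_{3,3,2}=2$.

\section{Conclusion}

We have obtained the network solution of the $A_r$ $T$-system from one local statement:
the matrices $H$ and $V$ record the linear relations between the minors
$\Delta(I_Q;J_P,q)$ on the four sides of a rhombus. The geometry of the boundary enters
through the inclusions \eqref{nest}, which also explain why the diagonals must join points
of equal height. Since the proof works for every such choice of diagonals, there is no
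need to compare two triangulations or two boundaries.

\end{document}
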